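\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\operatorname{R}}
\newcommand{\N}{\mathbb N}

\title{Rough numbers and products of sets of density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin, Bordignon, and Fazzari constructed sets $A$ of natural density $1$ for which the density of $A\cdot A$ converges to $1$ slowly. We give a short elementary proof of their theorem, using a set whose complement consists of rough numbers. The proof yields a better exponent, and a variant of it gives the asymptotically optimal one.
\end{abstract}

\maketitle

\section{Introduction}

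Questions on the size of the product set $A\cdot A:=\{n_1n_2: n_1,n_2\in A\}$ go back to the multiplication table problem of Erd\H{o}s~\cite{Erdos}, in which the order of magnitude was found by Ford~\cite{Ford}. For infinite sets $A\subseteq\N$, Hegyv\'ari, Hennecart, and Pach~\cite{HHP} asked if natural density $1$ passes from $A$ to $A\cdot A$. Bettin, Koukoulopoulos, and Sanna~\cite{BKS} showed that it does, and raised the problem of finding the rate of convergence. Following~\cite{BBF}, put
\[
\RR_x(A):=1-\frac{\#(A\cap[1,x])}{x},
\]
and for $a\in(0,1)$ let $\psi(a)$ be the supremum of the $b>0$ such that, for every $A\subseteq\N$,
\[
\RR_x(A)\ll(\log x)^{-a}\quad\Longrightarrow\quad \RR_x(A\cdot A)\ll(\log x)^{-b}.
\]
The lower bound $\psi(a)\ge a^2/(1+a)$ is given in~\cite[Remark, p.~1411]{BKS}.

In the other direction, Bettin, Bordignon, and Fazzari~\cite{BBF} observed that $\psi(a)\le a$ and proved the theorem below. Here
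\[
\phi(u):=u\log u-u+1\quad(0<u\le2),\qquad \phi(0):=1.
\]
This function takes its values in $[0,1]$. It decreases from $1$ to $0$ on $[0,1]$, and $\phi^{-1}$ denotes the inverse of that branch.

\begin{theorem}[{\cite[Theorem 1.1]{BBF}}]\label{main}
For $0<a<1/4$, let $K(a)$ be the minimum over $0\le B\le\phi^{-1}(4a)$ of
\[
W(a,B):=\frac{\big(\phi(B)-\sqrt{\phi(B)^2-4a\phi(B)}\big)^2}{4\phi(B)}+a\frac{\phi(2B)}{\phi(B)}.
\]
Then
\begin{align}
\psi(a)&\le K(a) &&\text{for } 0<a<1/4,\label{K1}\\
K(a)&<a &&\text{for } 0<a\le 0.11717,\label{K2}\\
K(a)&\le\frac{2a^2}{1-\log2}+o(a^2) &&\text{as } a\to0^+.\label{K3}
\end{align}
\end{theorem}

The purpose of this note is to prove Theorem~\ref{main} from nothing more than the estimates of Chebyshev, Mertens, and Stirling. We obtain~\eqref{K1} from the stronger inequality
\begin{equation}\label{new}
\psi(a)\le a\,\frac{a+(1-a)\phi(2B)}{a+(1-a)\phi(B)}\qquad\text{for all } a,B\in(0,1).
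\end{equation}
The choice $B=1/2$ in~\eqref{new} also shows that $\psi(a)<a$ on the whole interval $(0,1)$.

The results of~\cite{BKS,BBF} place the limit points of $\psi(a)/a^2$, as $a\to0^+$, between $1$ and $6.517\dots$. In a last section, which is not needed for Theorem~\ref{main}, we close this gap.

\begin{theorem}\label{sharp}
For $0<a\le1/64$ we have $\psi(a)\le a^2/\phi(4\sqrt a)$. Hence, by the lower bound of~\cite{BKS}, $\psi(a)\sim a^2$ as $a\to0^+$.
\end{theorem}

\subsection{Sketch of the argument}

If $n$ has at most $2k$ prime factors in some interval, then in any factorization $n=n_1n_2$ one of the two factors has at most $k$ of them. This observation underlies both~\cite[Theorem 2]{BKS} and~\cite{BBF}, and we use it too. From~\cite{BBF} we also borrow the division of $\N$ into rapidly growing blocks, and the choice of $k$ as $B$ times the expected number of prime factors.

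The difficulty in~\cite{BBF} is that the smaller factor of $n$ may lie in any earlier block. Each block then imposes its own condition on $n$. To count the integers satisfying all these conditions, the authors prove a lower bound for the joint distribution of prime factors in many intervals, by a complex-analytic method of Hal\'asz.

We avoid this by deleting from a block $(y,x]$ only $y$-rough numbers, namely those with few prime factors in a single interval $(y,z]$. A divisor of a $y$-rough number $n\le x$ is either $1$ or a $y$-rough number of the same block, so the blocks do not interact. The parameters are dictated by the required density. Up to the point $z$ given by $(\log z)^a=\log y$, we could afford to delete all the $y$-rough numbers. Beyond $z$, the shortage of prime factors in $(y,z]$ provides a further saving, and we end the block when this saving is used up. Finally, we count the integers outside $A\cdot A$ with the weight $1/n$, so that the count factors into two elementary sums.

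\subsection{Notations}

The letter $p$ denotes a prime, and $\Lambda$ is von Mangoldt's function. A positive integer is \emph{$y$-rough} if it has no prime factor $p\le y$. We write $\Omega(n;y,z)$ for the number of prime factors of $n$ in $(y,z]$, counted with multiplicity. The estimates of Chebyshev, Mertens, and Stirling are used in the form
\[
\sum_{d\le x}\Lambda(d)\ll x,\qquad \sum_{p\le x}\frac1p=\log\log x+O(1),\qquad k!\ll\sqrt k\,(k/e)^k,
\]
for $x\ge2$ and $k\ge1$. In Sections~\ref{sec:main} and~\ref{sec:sharp}, implied constants may depend on $a$ and $B$.

\section{Lemmata}

In this section $3\le y\le z$ and $\lambda:=\log\log z-\log\log y$. Both lemmas are standard, and we include their proofs. The first is a crude case of the mean value bound of Hall~\cite{Hall} and Halberstam--Richert~\cite{HR}.

\begin{lemma}\label{upper}
Uniformly for $x\ge z$ and $0<B\le1$,
\[
\#\{n\le x: n\text{ is $y$-rough},\ \Omega(n;y,z)\le B\lambda\}\ll x\,\frac{e^{-\phi(B)\lambda}}{\log y}.
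\]
In particular, taking $z=y$, there are $O(x/\log y)$ $y$-rough integers up to any $x\ge y$.
\end{lemma}

\begin{proof}
Let $f$ be completely multiplicative, with $f(p)=0$ for $p\le y$, $f(p)=B$ for $y<p\le z$, and $f(p)=1$ for $p>z$. Since $\log x\le\sum_{md=n}\Lambda(d)+x/n$ and $f(md)\le f(m)$,
\begin{align*}
\log x\sum_{n\le x}f(n)&\le\sum_{m\le x}f(m)\bigg(\sum_{d\le x/m}\Lambda(d)+\frac xm\bigg)\ll x\sum_{m\le x}\frac{f(m)}m\\
&\le x\prod_{p\le x}\Big(1-\frac{f(p)}p\Big)^{-1}\ll x\,e^{B\lambda}\,\frac{\log x}{\log z}.
\end{align*}
Every integer to be counted has $f(n)\ge B^{B\lambda}$, and $\log z=e^\lambda\log y$. The bound follows.
\end{proof}

\begin{lemma}\label{lower}
Fix $C\in(0,2]$, and let $\mathcal M$ be the set of products of $\lfloor C\lambda\rfloor$ primes of $(y,z]$, not necessarily distinct. For $\lambda$ sufficiently large and $x\ge1$,
\[
\sum_{m\in\mathcal M}\frac1m\gg_C\frac{e^{(1-\phi(C))\lambda}}{\sqrt\lambda}
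\qquad\text{and}\qquad
\sum_{\substack{r\le x\\ r\text{ is $z$-rough}}}\frac1r\gg\frac{\log x}{\log z}.
\]
\end{lemma}

\begin{proof}
With $k=\lfloor C\lambda\rfloor$, the first sum is at least
\[
\frac1{k!}\bigg(\sum_{y<p\le z}\frac1p\bigg)^k=\frac{(\lambda+O(1))^k}{k!}
\gg_C\frac1{\sqrt k}\Big(\frac{e\lambda}k\Big)^k\gg_C\frac1{\sqrt\lambda}\Big(\frac eC\Big)^{C\lambda},
\]
as claimed. The second sum, multiplied by $\prod_{p\le z}(1-1/p)^{-1}\ll\log z$, is at least $\sum_{n\le x}1/n\ge\log x$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix $a,B\in(0,1)$ and put $g(u):=a+(1-a)\phi(u)$. Then $\phi\le g\le1$ and $g(B)>a$. Starting from $y_0:=3$, define $y_0<z_0<y_1<z_1<\cdots$ by
\[
(\log z_j)^a=\log y_j,\qquad(\log y_{j+1})^a=(\log z_j)^{g(B)}.
\]
Let $\lambda_j:=\log\log z_j-\log\log y_j=(1-a)\log\log z_j$, so that
\begin{equation}\label{id}
\frac{e^{-\phi(u)\lambda_j}}{\log y_j}=(\log z_j)^{-g(u)}\qquad(0\le u\le2).
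\end{equation}
Our set is $A:=\{2,3,\dots\}\setminus\bigcup_{j\ge0}E_j$, where
\[
E_j:=\{n\in(y_j,y_{j+1}]: n\text{ is $y_j$-rough},\ \Omega(n;y_j,z_j)\le B\lambda_j\}.
\]

\subsection{The density of \texorpdfstring{$A$}{A} and \texorpdfstring{$A\cdot A$}{A.A}}

We first check that $A$ is dense enough.

\begin{proposition}\label{dense}
We have $\RR_x(A)\ll(\log x)^{-a}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{upper} and~\eqref{id},
\[
\frac{\#(E_j\cap[1,v])}{v}\ll
\begin{cases}
(\log y_j)^{-1}=(\log z_j)^{-a}&\text{if } y_j\le v\le z_j,\\
(\log z_j)^{-g(B)}=(\log y_{j+1})^{-a}&\text{if } z_j\le v\le y_{j+1}.
\end{cases}
\]
In both cases the right-hand side is at most $(\log v)^{-a}$. Since $y_{j+1}\ge y_j^2$ for large $j$, the interval $(\sqrt x,x]$ meets at most two blocks $(y_j,y_{j+1}]$ when $x$ is large. Taking $v=\min\{x,y_{j+1}\}$ for each of them, we get $x\RR_x(A)\ll\sqrt x+x(\log x)^{-a}$.
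\end{proof}

Next we exhibit many integers outside $A\cdot A$. Let $\theta:=a\,g(2B)/g(B)$ be the right-hand side of~\eqref{new}.

\begin{proposition}\label{missing}
For $x=y_{j+1}$ and $j\to\infty$,
\[
\sum_{\substack{n\le x\\ n\notin A\cdot A}}\frac1n\ge(\log x)^{1-\theta-o(1)}.
\]
\end{proposition}

\begin{proof}
We omit the index $j$ from $y_j,z_j,\lambda_j$. Consider the integers $n=mr$, where $m$ is a product of $\lfloor2B\lambda\rfloor$ primes of $(y,z]$ and $r\le\sqrt x$ is $z$-rough. Distinct pairs $(m,r)$ give distinct integers. As $g(B)>a$, we have $\log m\le2\lambda\log z=o(\log x)$, so $n\le x$ for large $j$.

In any factorization $n=n_1n_2$, both factors are $y$-rough and at most $x$, and one of them satisfies $\Omega(n_i;y,z)\le B\lambda$. That factor equals $1$ or lies in $E_j$. Hence $n\notin A\cdot A$. By Lemma~\ref{lower} and~\eqref{id}, the sum of $1/n$ over these integers is
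\[
\gg\frac{e^{(1-\phi(2B))\lambda}}{\sqrt\lambda}\cdot\frac{\log x}{\log z}
=\frac{\log x}{\sqrt\lambda\,(\log z)^{g(2B)}}=\frac{(\log x)^{1-\theta}}{\sqrt\lambda},
\]
and $\lambda\le\log\log x$.
\end{proof}

\subsection{Proof of Equation \texorpdfstring{\eqref{K1}}{(1.1)}}\label{sec:deduce}

Note that $\theta\le a/g(B)<1$. If $\psi(a)>\theta$, then Proposition~\ref{dense} gives $\RR_x(A\cdot A)\ll(\log x)^{-b}$ for some $b\in(\theta,1)$. By partial summation, the sum in Proposition~\ref{missing} is then $O((\log x)^{1-b})$, a contradiction. This proves~\eqref{new}.

Now suppose that $\phi(B)\ge4a$, and let $t\in(0,1/2]$ solve $\phi(B)t(1-t)=a$. The first term of $W(a,B)$ equals $\phi(B)t^2$, so
\begin{equation}\label{W}
\frac{W(a,B)}a=\frac t{1-t}+\frac{\phi(2B)}{\phi(B)}.
\end{equation}
Since $t\ge a/\phi(B)$, we obtain
\[
W(a,B)\ge a\,\frac{a+\phi(2B)}{\phi(B)}\ge a\,\frac{g(2B)}{g(B)}\ge\psi(a).
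\]
This extends to $B=0$ by continuity, and~\eqref{K1} follows.

\subsection{Proof of Equation \texorpdfstring{\eqref{K2}}{(1.2)}}

One value of $B$ serves for all $a\le0.11717$. Take $B=0.122$, for which $\phi(B)=0.621344\ldots>4a$ and $\phi(2B)=0.411816\dots$. For $t_0=0.25217$ we have $\phi(B)t_0(1-t_0)=0.117173\ldots>a$, so $t<t_0$. By~\eqref{W},
\[
\frac{K(a)}a<\frac{t_0}{1-t_0}+\frac{\phi(2B)}{\phi(B)}<0.33721+0.66279=1.
\]

\subsection{Proof of Equation \texorpdfstring{\eqref{K3}}{(1.3)}}

For small $a$ we may take $B=1/2$. Then $\phi(2B)=0$ and $t\sim a/\phi(1/2)=2a/(1-\log2)$ as $a\to0^+$. Thus~\eqref{W} gives $W(a,1/2)\sim2a^2/(1-\log2)$, which completes the proof of Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

We keep the notation of Section~\ref{sec:main}, with $a\le1/64$ and $B:=4\sqrt a\le1/2$. The idea is to delete more integers, so that a typical rough number has no factorization in $A$ although $B$ is small. Since $\phi(1)=\phi'(1)=0$ and $\phi''\ge1$ on $(0,1]$, we have
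\[
g(1-B)\ge\phi(1-B)\ge B^2/2=8a.
\]
Also $g(B)\ge\phi(1/2)>1/7>8a$, so the equation $\log w_j=(\log z_j)^8$ defines a point $w_j\in(z_j,y_{j+1})$. Put $\mu_j:=\log\log w_j-\log\log y_j\ge7\log\log z_j$, and let $A'$ be obtained from $A$ by deleting all the sets
\begin{align*}
F_j&:=\{n\in(y_j,w_j]: n\text{ is $y_j$-rough},\ \Omega(n;y_j,z_j)\le(1-B)\lambda_j\},\\
G_j&:=\{n\in(w_j,y_{j+1}]: n\text{ is $y_j$-rough},\ \Omega(n;y_j,w_j)\le\mu_j/2\}.
\end{align*}
Again we write $x=y_{j+1}$ and omit the index $j$. By Lemma~\ref{upper},
\begin{align*}
\#(F\cap[1,v])&\ll v(\log y)^{-1}=v(\log z)^{-a}&&(y\le v\le z),\\
\#(F\cap[1,v])&\ll v(\log z)^{-g(1-B)}\le v(\log w)^{-a}&&(z\le v\le w),\\
\#(G\cap[1,v])&\ll v\,e^{-\phi(1/2)\mu}\le v(\log z)^{-1}\le v(\log x)^{-a}&&(w\le v\le x).
\end{align*}
As $v(\log v)^{-a}$ increases for $v\ge3$, the set $F\cup G$ has $O(v(\log v)^{-a})$ elements up to any $v\in[y,x]$. Hence $\RR_v(A')\ll(\log v)^{-a}$, as in Proposition~\ref{dense}.

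Now consider the integers $n=m_1m_2r$, where $m_1$ is a product of $\lfloor\lambda\rfloor$ primes of $(y,z]$, $m_2$ is a product of $\lfloor\mu-\lambda\rfloor$ primes of $(z,w]$, and $r\le\sqrt x$ is $w$-rough. We have $n\le x$ for large $j$, because $\log(m_1m_2)\le\mu\log w=o(\log x)$. Suppose that $n=n_1n_2$ with $n_1\le n_2$ in $A'$. Both factors are $y$-rough and lie in $(y,x]$. If $n_1\le w$, then $n_1\notin F$ and $n_2\notin E$ give $\Omega(n;y,z)>(1-B)\lambda+B\lambda=\lambda$. If $n_1>w$, then $n_1,n_2\notin G$ give $\Omega(n;y,w)>\mu$. Both conclusions are false, so $n\notin A'\cdot A'$.

Lemma~\ref{lower}, applied with $C=1$ to $(y,z]$ and to $(z,w]$, now yields
\[
\sum_{\substack{n\le x\\ n\notin A'\cdot A'}}\frac1n\gg\frac{e^{\mu}}{\mu}\cdot\frac{\log x}{\log w}=\frac{\log x}{\mu\log y}=(\log x)^{1-a^2/g(B)-o(1)}.
\]
By partial summation, as in Section~\ref{sec:deduce}, we conclude that $\psi(a)\le a^2/g(B)\le a^2/\phi(4\sqrt a)$.\qed

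\end{document}
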